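\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\let\epsilon=\varepsilon
\let\phi=\varphi

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{On the ubiquity of graphs with finitely many ends}
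\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreae's Ubiquity Conjecture asserts that every connected, locally finite graph is ubiquitous with respect to the minor relation.
We prove the conjecture for all graphs with finitely many ends and, more generally, for all graphs whose linear ends are isolated.
We also prove that every connected, locally finite graph is ubiquitous restricted to the class of host graphs with finitely many ends.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A graph $H$ is \emph{ubiquitous} with respect to a containment relation if every graph $G$ that contains $n$ disjoint copies of~$H$ for each $n\in\N$ contains infinitely many disjoint copies of~$H$.
The notion goes back to Halin, who established this property for the ray~\cite{Halin65} and the double ray~\cite{Halin70} under the subgraph relation.
For subgraphs and for topological minors there are simple counterexamples, see~\cite{A13}, although all trees are ubiquitous as topological minors~\cite{UbiI}.
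From now on, ubiquity refers to the minor relation.
The central problem of the area is the following conjecture of Andreae.

\begin{conjecture}[Ubiquity Conjecture \cite{A02}]\label{conj}
Every connected, locally finite graph is ubiquitous.
\end{conjecture}

Andreae~\cite{A02} found an uncountable graph that is not ubiquitous, and Carmesin~\cite{Carmesin} found a disconnected locally finite one.
On the positive side, Andreae~\cite{A13} verified the conjecture for graphs whose blocks are finite and that have finitely many ends or finite tree-width.
Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen verified it for minors of the half-grid and for graphs without linear ends~\cite{UbiII}.
(Linear ends are defined in Section~\ref{sec:prelims}.)
They then proved it for graphs with a so-called extensive tree-decomposition~\cite{UbiIII}.
These include the graphs of finite tree-width, and the graphs with finitely many ends provided that all ends are thin.
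This left the conjecture open even for one-ended graphs, the missing case being that of a thick linear end.
Such an end arises, for instance, when arbitrary finite graphs are attached to the vertices of the half-grid.

Our main result removes every assumption on the individual ends.

\begin{theorem}\label{thm:main}
Every connected, locally finite graph with finitely many ends is ubiquitous.
\end{theorem}

We obtain it as a special case of the next theorem, which also contains the main theorem of~\cite{UbiII}.

\begin{theorem}\label{thm:isolated}
Every connected, locally finite graph all of whose linear ends are isolated is ubiquitous.
\end{theorem}

Instead of restricting $H$, one may restrict the host graph~$G$.
Hamann and Heuer~\cite{HH} showed that the ubiquity problem for the consistently oriented double ray, under the subdigraph relation, reduces to one-ended hosts.
For Conjecture~\ref{conj} we settle one-ended hosts completely, with no further condition on~$H$.

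\begin{theorem}\label{thm:host}
Every connected, locally finite graph is ubiquitous restricted to the class of graphs all of whose thick ends are isolated, and in particular restricted to the class of graphs with finitely many ends.
\end{theorem}

The host graph in Carmesin's example is one-ended, and his non-ubiquitous graph has one end.
So connectedness cannot be dropped from any of the three theorems.

The approach of~\cite{UbiIII} extends partial copies of~$H$ by means of self-minors of~$H$, which the tree-decomposition has to provide.
We take the required structure from the host instead.
If $G$ has no infinite complete minor, then among many disjoint copies of~$H$ some copy is eventually planar up to finite pieces with at most three attachment vertices.
By the Graph Minor Theorem, almost all of these pieces reappear in~$G$ at places where any number of rays can pass them on both sides.
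This lets us keep only a bounded part of the copy and rebuild the rest piece by piece, leaving room for further copies.

Several tools are adapted from earlier work.
Section~\ref{sec:order} is a variant of the classification of thick ends in~\cite{UbiII}.
Lemmas~\ref{lem:avoid} and~\ref{lem:concentrate} are variants of the strong linking lemma and the concentration argument of~\cite{UbiI}, and Lemma~\ref{lem:insert} uses the transition boxes of~\cite{UbiIII}.
That graphs without infinite complete minors are built from nearly planar parts is due to Robertson, Seymour and Thomas~\cite{RST}, see also~\cite{DT}.
We derive the local form that we need directly from the two paths theorem.

We collect definitions and cited results in Section~\ref{sec:prelims}.
Section~\ref{sec:order} orders the rays of a thick end, Section~\ref{sec:flat} provides the planar structure, and Section~\ref{sec:rebuild} shows how to rebuild it.
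In Section~\ref{sec:tame} we prove a general packing theorem, from which we deduce Theorems~\ref{thm:main}--\ref{thm:host} in Section~\ref{sec:conj}.

\section{Preliminaries}\label{sec:prelims}

Our terminology follows~\cite{Diestel}, and \emph{almost all} means all but finitely many.
For an end $\epsilon$ of a graph $G$ and a finite set $X\subseteq V(G)$, we write $C(X,\epsilon)$ for the component of $G-X$ in which the rays of~$\epsilon$ have their tails.
The ends $\eta$ with $C(X,\eta)=C(X,\epsilon)$ form a basic open neighbourhood of~$\epsilon$ in the \emph{end space}, which is compact if $G$ is connected and locally finite.
An end is \emph{thick} if it contains $n$ disjoint rays for each $n\in\N$, and \emph{thin} otherwise.
A thick end contains infinitely many disjoint rays~\cite{Halin65}.
An infinite, connected, locally finite graph is one-ended if and only if the deletion of any finite set leaves a component containing almost all vertices.

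A \emph{model} of~$H$ in~$G$ consists of disjoint connected \emph{branch sets}, one for each vertex of~$H$, such that the branch sets of adjacent vertices are joined by an edge.
A \emph{rooted graph} is a graph with a finite sequence of distinct vertices, its \emph{roots}.
It is a \emph{rooted minor} of a rooted graph with equally many roots if it has a model there in which, for all~$i$, the branch set of the $i$-th root contains the $i$-th root.

Two members of a finite set of disjoint rays are \emph{adjacent} if they are joined by infinitely many disjoint paths that avoid the other members.
This defines the \emph{ray graph} of the set.
It depends only on the tails of the rays, and it is connected if they lie in a common end.
Two rays are adjacent with respect to a subset if and only if the original ray graph contains a path between them with no inner vertex in that subset.
An end is \emph{linear} if the ray graph of every finite set of disjoint rays in it is a path.
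See \cite[Section~3]{UbiII} for these notions.

A \emph{tuple} is a finite sequence of disjoint rays, and a \emph{band} is a tuple in which consecutive rays are adjacent.
Subsequences of bands are bands.
Let $\cR=(R_1,\ldots,R_m)$ and $\cS=(S_1,\ldots,S_m)$ be tuples.
We say that $\cR$ \emph{merges into} $\cS$ if $R_i$ and $S_i$ have a common tail for all~$i$.
For a finite set~$X$, we write $\cR\equiv_X\cS$ if, for all~$i$, the rays $R_i$ and $S_i$ have a common non-empty initial segment that contains all vertices of $R_i\cup S_i$ in~$X$.

\begin{lemma}[{\cite[Lemma 4.3]{UbiI}}]\label{lem:link}
Let $\cR$ and $\cS$ be tuples of the same length whose rays lie in a common end, and let $X$ be finite.
Then some $\cR'\equiv_X\cR$ merges into a permutation of~$\cS$.
\end{lemma}

Menger's theorem and K\H onig's infinity lemma give the following well-known fact.

\begin{lemma}\label{lem:menger}
Let $A$ be a finite vertex set in a locally finite graph.
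The maximum number of disjoint rays starting in~$A$ equals the minimum size of a vertex set meeting all rays that start in~$A$.
\end{lemma}

The next result is a special case of the labelled Graph Minor Theorem.

\begin{theorem}[{\cite[1.7]{RS}}]\label{thm:wqo}
For every $k$, the finite graphs with $k$ roots are well-quasi-ordered by the rooted minor relation.
\end{theorem}

Let $J$ be a graph and $W\subseteq V(J)$.
We call the components of $J[W]$ \emph{pockets} and the vertices outside $W$ \emph{nodes}.
If $N$ is the neighbourhood of a pocket, then the \emph{cell} of~$N$ consists of~$N$, all pockets with neighbourhood~$N$, and the edges between these pockets and~$N$.
The graph $J^W$ arises from $J-W$ by adding, for each such~$N$, one \emph{cell vertex} with neighbourhood~$N$.
We call $W$ \emph{flat} if every pocket is finite and has at most three neighbours, and all finite subgraphs of~$J^W$ are planar.

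\begin{theorem}[Two paths theorem \cite{Seymour,Thomassen}]\label{thm:twopaths}
Let $s,t,l,r$ be distinct vertices of a finite graph in which every $s$--$t$ path meets every $l$--$r$ path.
Then the graph has a flat set that avoids $s,t,l,r$.
\end{theorem}

Indeed, by \cite[Theorem~1]{Thomassen} such a graph is a spanning subgraph of a graph obtained from a plane graph containing $s,t,l,r$ by joining disjoint new complete graphs to facial triangles.
The new vertices form a flat set.

\begin{theorem}[see \cite{Halin66,Thomassen77}]\label{thm:drawing}
A connected, locally finite, one-ended graph whose finite subgraphs are planar has a polygonal drawing in the plane in which every bounded set meets only finitely many edges.
\end{theorem}

In such a drawing, finitely many disjoint rays approach infinity in a \emph{clockwise cyclic order}, which depends only on their tails.
The Jordan curve theorem yields the following.
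\begin{enumerate}[label={\rm(D\arabic*)}]
\item\label{D1} Adjacent rays are consecutive in this order.
\item\label{D2} The order does not change if one ray is replaced by a ray that is equivalent to it after deleting the other rays.
\item\label{D3} Rays that start on a finite subtree $U$, and are otherwise disjoint from~$U$ and from each other, leave $U$ clockwise in this order.
\end{enumerate}

\section{On the order of rays in a thick end}\label{sec:order}

Let $\epsilon$ be a thick end of a graph~$G$.
In this section and in Sections~\ref{sec:rebuild} and~\ref{sec:tame}, tuples in~$G$ consist of rays in~$\epsilon$, and we abbreviate $C(X,\epsilon)$ to $C(X)$.

Write $\cR\to\cS$ if for every finite $X$ some $\cR'\equiv_X\cR$ merges into~$\cS$.
This holds whenever $\cR$ merges into~$\cS$.
It is preserved if we apply the same permutation to both tuples or pass to corresponding subsequences.
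It is also transitive: once $\cR'$ merges into~$\cS$, we reroute $\cS$ after a finite set that contains $X$ and the initial segments of $\cR'$ and~$\cS$ up to the first vertices of their common tails.

By Lemma~\ref{lem:link}, and as there are only finitely many permutations, any two tuples of the same length satisfy $\cR\to\cS^\pi$ for some permutation~$\pi$.
It follows that $\to$ is symmetric.
Indeed, if $\cR\to\cS$ and $\cS\to\cR^\pi$, then $\cR\to\cR^\pi$, and hence $\cS\to\cR^\pi\to\cR^{\pi^2}\to\dots\to\cR$.
So $\to$ is an equivalence relation with finitely many classes for each length.
We call these classes \emph{types}.

For every $\cR$ there is a finite $X$ such that all $\cR'\equiv_X\cR$ have the type of~$\cR$.
Otherwise some other type would occur for every~$X$, and a tuple $\cS$ of that type would satisfy $\cR\to\cS$.
We call a finite set $X$ \emph{stable} for~$\cR$ if it has this property for all subsequences of~$\cR$ and meets each ray of~$\cR$ in a non-empty initial segment.
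Every finite set is contained in a stable one.

Let $R_1,R_2,\ldots$ be disjoint rays in~$\epsilon$.
By Ramsey's theorem there are infinite sets $N_1\supseteq N_2\supseteq\dots$ of indices such that all tuples $(R_{i_1},\ldots,R_{i_m})$ with $i_1<\dots<i_m$ in~$N_m$ have the same type.
We call the tuples of these types \emph{standard}.
We shall use the following properties throughout.
\begin{itemize}
\item Every tuple has a standard permutation.
\item Subsequences of standard tuples are standard.
\item Any two standard tuples $\cR,\cS$ of the same length satisfy $\cR\to\cS$.
\end{itemize}
A permutation of $m$ positions is \emph{admissible} if it turns one, and hence every, standard tuple of length~$m$ into a standard tuple.
The admissible permutations of $m$ positions form a group.

\begin{lemma}\label{lem:clique}
If all permutations are admissible, then $G$ has a $K^{\aleph_0}$ minor.
\end{lemma}

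\begin{proof}
In this case all tuples are standard.
Suppose that we have $m$ disjoint finite connected sets with union~$X$, and a tuple $\cR$ whose $i$-th ray starts in the $i$-th set and has no other vertex in~$X$.
Given $i\neq j$, some $\cR'\equiv_X\cR$ merges into a tuple whose $i$-th and $j$-th rays are adjacent.
By absorbing initial segments of these two rays and a path between them, we can make the $i$-th and the $j$-th set adjacent.
Likewise, some $\cR'\equiv_X\cR$ merges into the first $m$ rays of a tuple of length $m+1$, and we can start a new set on a tail of the last ray.
Repeating both steps yields a model of~$K^{\aleph_0}$.
\end{proof}

For the rest of this section we assume that $G$ has no $K^{\aleph_0}$ minor.
We call $\epsilon$ \emph{cyclic} if all cyclic rotations, of all lengths, are admissible.

\begin{lemma}\label{lem:jump}
There is an integer $c\geq2$ with the following properties.
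\begin{enumerate}[label={\rm(\roman*)}]
\item\label{jump:rev} If some standard tuple of length at least $c$ has a standard reverse, then every standard tuple does.
\item\label{jump:path} Let $\cR$ be a standard tuple of length $w>2c$, let $X$ be stable for~$\cR$, and let $\cR'\equiv_X\cR$.
Suppose that $G-X$ contains an $R'_i$--$R'_j$ path with $i+2\leq j$ that meets no other ray of~$\cR'$.
If $\epsilon$ is cyclic, then $(i,j)=(1,w)$.
Otherwise, $j\leq c$ or $i>w-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If reversal is admissible for some length, then it is admissible for all smaller lengths.
So \ref{jump:rev} holds for all large~$c$.

Let $\sigma(p,\ell,q)$ be the permutation of $p+\ell+q+1$ positions that moves the entry in position $p+\ell+1$ across its $\ell$ predecessors.
Passing to subsequences shows that it stays admissible when $p$, $\ell$ or~$q$ is decreased.
The permutations $\sigma(p,1,q)$ are the transpositions of neighbouring entries.
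So by Lemma~\ref{lem:clique} there is a $k$ for which $\sigma(k,1,k)$ is not admissible.
If $\epsilon$ is not cyclic, we take $k$ so large that $\sigma(0,k,0)$ is not admissible either.
Let $c\geq2k+2$.

In the situation of~\ref{jump:path}, remove $R'_j$ from~$\cR'$ and divert $R'_i$ along the path onto a tail of~$R'_j$.
The result is standard, since $X$ is stable.
So is the tuple obtained from~$\cR'$ by removing~$R'_i$.
Hence $\sigma(p,\ell,q)$ is admissible for $p=i-1$, $\ell=j-i-1\geq1$ and $q=w-j$.
If $\epsilon$ is not cyclic, then $\ell<k$ and $\min\{p,q\}<k$, which gives $j\leq c$ or $i>w-c$.

Now let $\epsilon$ be cyclic and suppose that $p+q\geq1$.
Conjugation with a rotation shows that $\sigma(0,\ell,p+q)$ is admissible.
Thus so are $\sigma(0,\ell,p+q-1)$ and $\sigma(0,\ell-1,p+q)$.
Both act on $w-2$ positions, and they differ by a transposition of neighbouring entries.
Together with the rotations, this transposition generates all permutations of $w-2\geq2k+2$ positions, contrary to the choice of~$k$.
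\end{proof}

We fix such a $c$.
The rays of a tuple other than the first~$c$ and the last~$c$ are its \emph{inner} rays.

\begin{lemma}\label{lem:band}
\leavevmode
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{band:enum} Every finite set of more than $2c$ disjoint rays in~$\epsilon$ has a standard enumeration whose inner rays, in their given order, induce a path in the ray graph, and for which one of the following holds: every inner ray separates the earlier from the later rays in the ray graph; or $\epsilon$ is cyclic and the ray graph is the cycle given by the enumeration.
\item\label{band:standard} If the tuple of inner rays of a band has a standard subsequence of length~$c$, then it is standard.
\item\label{band:avoid} Let $Q$ be an inner ray of a band, and let $G'$ arise from~$G$ by deleting the other rays of the band.
Let $T\subseteq G'$ be connected and locally finite, with all its rays equivalent to~$Q$ in~$G'$.
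Of any infinitely many disjoint paths witnessing the adjacency of two consecutive rays other than~$Q$, almost all avoid~$T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any standard enumeration, apply Lemma~\ref{lem:jump}\,\ref{jump:path}, and recall that the ray graph is connected.
If $\epsilon$ is not cyclic, this gives \ref{band:enum} with the first alternative.
If $\epsilon$ is cyclic, the ray graph is the cycle given by the enumeration with at most one edge missing.
If an edge is missing, we rotate the enumeration so that it lies between the last and the first ray.
This proves~\ref{band:enum}.

A band is a Hamilton path of its ray graph.
If $\epsilon$ is not cyclic, this path therefore traverses the inner rays of a standard enumeration in their order or in the reverse order, with $c$ rays before and after them.
If $\epsilon$ is cyclic, it is a rotation of a standard enumeration or the reverse of one.
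In both cases the inner rays of the band form a standard tuple or the reverse of one, and each of them has only two neighbours.
Now \ref{band:standard} follows from Lemma~\ref{lem:jump}\,\ref{jump:rev}.

If infinitely many of the paths in~\ref{band:avoid} meet~$T$, then by the star--comb lemma~\cite{Diestel} $T$ contains a comb with teeth on infinitely many of them.
Its spine is equivalent to~$Q$ in~$G'$, so both of the two consecutive rays are adjacent to~$Q$.
But the only neighbours of~$Q$ are its predecessor and its successor, and these are not consecutive.
\end{proof}

In particular, there are standard bands of every length.
The last lemma of this section lets a tuple pass most members of a large family.

\begin{lemma}\label{lem:avoid}
Let $\cP$ be a tuple of length~$M$ and let $X$ be stable for~$\cP$.
Given finitely many disjoint connected subgraphs of $G-X$, each containing a ray in~$\epsilon$, some tuple $\cP'\equiv_X\cP$ meets at most $M^2$ of them.
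\end{lemma}

\begin{proof}
Let $x_i$ be the last vertex of~$P_i$ in~$X$.
Let $P_i^-$ be the shortest initial segment of $x_iP_i$ that meets $M$ of the subgraphs, or all of $x_iP_i$ if there is no such segment.
At most $M^2$ of the subgraphs meet some~$P_i^-$.
In each such subgraph $K$ choose a connected subgraph $K^-$ that is the union of a ray in~$\epsilon$ and a finite graph, and that meets every $P_i^-$ met by~$K$.

The union $G^-$ of all $P_i^-$ and all $K^-$ is locally finite, and all its rays lie in~$\epsilon$.
A set of fewer than $M$ vertices misses some~$P_i^-$.
If this is not a ray, the set also misses one of the $M$ graphs $K^-$ that meet~$P_i^-$.
In either case it misses a ray of~$G^-$ starting at~$x_i$.
By Lemma~\ref{lem:menger} there are disjoint rays in~$G^-$ starting at $x_1,\ldots,x_M$.
We append them to the paths $P_ix_i$.
\end{proof}

\section{On flat sets in one-ended graphs}\label{sec:flat}

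In this section we transfer the two paths theorem to infinite graphs.
We call a graph \emph{wide} if it is connected, locally finite and one-ended and contains four disjoint rays.

\begin{lemma}\label{lem:finite}
Let $C_1,C_2,\ldots$ be distinct finite connected vertex sets with a common vertex in a wide graph.
Suppose that each finite set contains at most three neighbours of~$C_n$ for all large~$n$.
Then a subsequence converges pointwise to a set containing almost all vertices.
In particular, no vertex of a wide graph lies in infinitely many finite connected sets with at most three neighbours.
\end{lemma}

\begin{proof}
Let $C$ be the limit of a pointwise convergent subsequence.
It has at most three neighbours.
If $C$ were finite, then almost all members of the subsequence would contain $C$ and avoid its neighbours, and so be equal to~$C$.
Hence $C$ is infinite, and it contains almost all vertices because the graph is one-ended.
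Thus some $C_n$ meets four disjoint rays, each of which contains a neighbour of~$C_n$.
This gives the last assertion.
\end{proof}

Let $J$ be wide, let $W$ be a flat set in~$J$, and put $I=J^W$.
Let $\phi\colon V(J)\to V(I)$ fix the nodes and send each pocket to its cell vertex.
Its fibres are finite.
If $v$ is a cell vertex, then a path or ray that meets $\phi^{-1}(v)$, but has no end vertex there, contains two of the at most three neighbours of~$v$.
So no two such paths or rays are disjoint.
Consequently, disjoint rays of~$J$ that start at nodes have disjoint images.
For each such ray $R$ we choose a ray $R^*$ in its image.
It follows that $I$ is wide, and that the map $R\mapsto R^*$ preserves adjacency in ray graphs.

Conversely, disjoint rays of~$I$ that start at nodes \emph{lift} to disjoint rays of~$J$: replace each cell vertex by a path through one of its pockets.
If the rays in~$I$ merge into $(R_1^*,\ldots,R_k^*)$, we can switch from their lifts to the~$R_i$ at arbitrarily distant nodes and obtain a tuple that merges into $(R_1,\ldots,R_k)$.

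\begin{lemma}\label{lem:nodes}
Let $A$ be a finite set of nodes in a subgraph $I'$ of~$I$.
Among the smallest sets that meet all rays of~$I'$ starting in~$A$, there is one consisting of nodes.
\end{lemma}

\begin{proof}
Let $Y$ be a smallest such set, and let $D$ be the finite set of vertices that can be reached from $A\setminus Y$ in $I'-Y$.
A cell vertex $y\in Y$ has at most one neighbour in~$D$ or at most one neighbour outside~$D$.
Replacing $y$ by this neighbour, which is a node, leaves the reachable set finite.
We repeat this for all cell vertices in~$Y$.
\end{proof}

\begin{proposition}\label{prop:flat}
Let $J$ be wide, let $s\in V(J)$, and let $A,B\subseteq V(J)$ be disjoint infinite sets such that every $A$--$B$ path meets every ray starting at~$s$.
Then $J$ has a flat set $W$ with the following property.
For every finite $Y\subseteq V(J^W)$ and almost all cell vertices~$v$, there are $\deg(v)$ disjoint rays in $J^W-Y-v$ starting at the neighbours of~$v$.
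\end{proposition}

\begin{proof}
Let $V_1\subseteq V_2\subseteq\dots$ be finite connected sets that contain~$s$, exhaust~$J$ and have connected complements.
Obtain $J_n$ from~$J$ by contracting $J-V_n$ to a vertex~$t$ and adding vertices $l$ and~$r$ with neighbourhoods $A\cap V_n$ and $B\cap V_n$.
Disjoint $s$--$t$ and $l$--$r$ paths in~$J_n$ would give a ray from~$s$ and an $A$--$B$ path in~$J$ that are disjoint.
So by Theorem~\ref{thm:twopaths}, $J_n$ has a flat set $W_n\subseteq V_n\setminus\{s\}$.

We claim that no vertex lies in infinitely many distinct pockets of the sets~$W_n$.
Otherwise, by Lemma~\ref{lem:finite}, some pocket $C$ of some~$W_n$ meets $A$, $B$ and four disjoint rays of~$J$.
In~$J_n$ it has the neighbours $l$ and~$r$, and a neighbour in~$V_n$ since $s\notin C$.
So it is not adjacent to~$t$ and has only one neighbour in~$J$, although it meets four disjoint rays.
This proves the claim.

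We may thus pass to a subsequence along which, for every vertex, its membership in~$W_n$ and the pocket containing it are eventually constant.
The pockets of the limit set~$W$ are finite and have at most three neighbours.
Every finite subgraph of~$J^W$ is isomorphic to a subgraph of some~$J_n^{W_n}$.
So $J$ has a flat set.

By Lemma~\ref{lem:finite}, the pocket of each vertex is eventually constant along any chain of flat sets, so the union of the chain is flat.
By Zorn's lemma we may now let $W$ be a maximal flat set.
Put $I=J^W$ and let $v$ be a cell vertex.
We show that $I-v$ contains $\deg(v)$ disjoint rays starting at the neighbours of~$v$.
If not, Lemmas~\ref{lem:menger} and~\ref{lem:nodes} give a set $Y'$ of fewer than $\deg(v)$ nodes such that the component $D$ of $I-Y'$ containing~$v$ is finite.
This component contains a node.
Add all nodes of~$D$ to~$W$, and call the new set~$W'$.
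Then $\phi^{-1}(D)$ is a pocket of~$W'$ with all its neighbours in~$Y'$, and the pockets outside it are unchanged.
The graph $J^{W'}$ arises from~$I$ by contracting~$D$ and possibly deleting a cell vertex with the same neighbourhood.
So $W'$ is flat, contrary to the maximality of~$W$.

Finally, let $Y$ be given.
We enlarge it so that $I-Y$ is connected, and hence wide.
Let $v$ be a cell vertex outside $Y$ and its neighbourhood for which the assertion fails.
By Lemma~\ref{lem:menger}, there is a set $Y'$ of fewer than $\deg(v)$ vertices such that $v$ lies in a finite component $D$ of $I-Y-Y'$.
One of the $\deg(v)$ rays found above avoids~$Y'$, and so leaves $D$ through~$Y$.
Thus $D$ contains one of the finitely many neighbours of~$Y$.
By Lemma~\ref{lem:finite}, applied to $I-Y$, there are only finitely many such sets~$D$, and hence only finitely many such~$v$.
\end{proof}

\section{On rebuilding the middle of a strip}\label{sec:rebuild}

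We return to a thick end $\epsilon$ of a graph $G$ without a $K^{\aleph_0}$ minor.
Let $A$ be a finite graph with $k\in\{1,2,3\}$ roots.
We call $A$ \emph{$n$-available} if there are tuples $\cL$ and $\cR$ of length~$n$ such that, for every finite~$X$, the graph $C(X)$ contains a model of~$A$ and a tuple $\cQ=(Q_1,\ldots,Q_k)$ with the following properties:
\begin{itemize}
\item $(\cL,\cQ,\cR)$ is a standard tuple, and the model avoids $\cL$ and~$\cR$;
\item $Q_i$ starts in the branch set of the $i$-th root and has no other vertex in the model.
\end{itemize}
We call $A$ \emph{available} if it is $n$-available for all~$n$.
A single vertex is available, as the tails of the middle ray of a standard tuple show.

The classes of $n$-available graphs are closed under rooted minors, and they decrease as $n$ grows.
By Theorem~\ref{thm:wqo} they are eventually constant.
So there is an $n_0$ such that every $n_0$-available graph is available.
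We fix
\[
d:=n_0+c+4 .
\]

Consider an abstract finite graph with a sequence of distinct \emph{active} vertices.
We allow three operations.
\begin{enumerate}[label={\rm(O\arabic*)}]
\item\label{O1} Deactivate a vertex, that is, remove it from the sequence but not from the graph.
\item\label{O2} Join two consecutive active vertices by an edge.
\item\label{O3} Add a disjoint copy of an available graph, and insert its roots consecutively and in their order anywhere in the sequence.
\end{enumerate}
A \emph{construction} is a finite or infinite sequence of operations that starts from an edgeless rooted graph whose vertices are all roots and are active in their given order.
Its \emph{result} is the union of the graphs that occur, with the initial roots.
A rooted graph is \emph{constructible} if it is a rooted minor of the result of a construction.

A \emph{strip} consists of a finite sequence of \emph{columns} and, between any two consecutive columns, infinitely many paths called \emph{rungs}.
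The columns are disjoint, connected, locally finite, one-ended subgraphs of~$G$ whose rays lie in~$\epsilon$.
The rungs are pairwise disjoint and have no inner vertex in a column.
The union of consecutive columns and the rungs between them is again connected, locally finite and one-ended.

The following proposition is the major step towards our theorems.
It is essential that $d$ does not depend on~$T$.

\begin{proposition}\label{prop:rebuild}
Consider a strip with columns $L_d,\ldots,L_1,T,R_1,\ldots,R_d$, where all $L_i$ and $R_i$ are rays and $(L_d,\ldots,L_1,S,R_1,\ldots,R_d)$ is standard for some ray $S\subseteq T$.
Let $J$ be the union of the columns from $L_4$ to~$R_4$ and the rungs between them, and let $Y$ be a finite vertex set.
Then there are a constructible graph $F\subseteq J-Y$ with roots $Z=(z_1,\ldots,z_k)$ and a tuple $\cQ=(Q_1,\ldots,Q_k)$ in~$F$, with $Q_i$ starting at~$z_i$, such that
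\begin{enumerate}[label={\rm(\roman*)}]
\item\label{reb:cover} $F$ contains almost all vertices of~$T$ and every edge of~$T$ with an end in $F-Z$;
\item\label{reb:band} $(L_4,\cQ,R_4)$ is a band in~$J$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: a planar structure.}
Let $X$ be stable for the standard tuple $(L_d,\ldots,L_5,S,R_5,\ldots,R_d)$.
Let $J_0$ be the infinite component of $J-X$, which is wide, and let $s$ be the first vertex of~$S$ outside~$X$.
Let $A$ and $B$ be the sets of ends in~$J_0$ of those rungs to~$L_5$ and to~$R_5$, respectively, that avoid~$X$.
Suppose that an $A$--$B$ path in~$J_0$ misses a ray $S'\subseteq J_0$ starting at~$s$.
After replacing $S$ by $SsS'$, this path and two rungs form an $L_5$--$R_5$ path in $G-X$ that meets no other ray of the tuple.
As $d-4>c$, this contradicts Lemma~\ref{lem:jump}\,\ref{jump:path}.

So Proposition~\ref{prop:flat} applies to~$J_0$ and gives a flat set~$W$.
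Put $I=J_0^W$ and define $\phi$ as in Section~\ref{sec:flat}.
We replace $L_4,\ldots,L_1,S,R_1,\ldots,R_4$ by tails that lie in~$J_0$ and start at nodes.
We add to~$Y$ the discarded initial segments, the vertices of $J-J_0$, and their neighbours in~$J$.
Draw $I$ as in Theorem~\ref{thm:drawing}.
After a reflection, we may assume that $L_4^*,S^*,R_4^*$ are in clockwise order.

\medskip
\textbf{Step 2: almost all cells are available.}
By Proposition~\ref{prop:flat} and Lemma~\ref{lem:link}, for almost every cell vertex~$v$ there is a tuple in $I-v$ that starts at the neighbours of~$v$ and merges into the first $\deg(v)$ rays of $(L_4^*,S^*,R_4^*)$.
Exhausting $I$ by finite sets, we can choose these tuples so that each vertex lies on only finitely many of them.
We root the cell of~$v$ at the neighbours of~$v$, in the order given by its tuple.
By~\ref{D3}, this is a clockwise order around~$v$.

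Lift the tuple of~$v$ to a tuple $\cQ_v$ in~$J_0$ that meets the cell only in its starting vertices and merges into the first $\deg(v)$ rays of $(L_4,S,R_4)$.
Then $(L_d,\ldots,L_5,\cQ_v,R_5,\ldots,R_d)$ is standard.
We can do this so that every finite set $X'$ is avoided by almost all cells together with their tuples~$\cQ_v$, and these then lie in~$C(X')$.
By Theorem~\ref{thm:wqo}, almost every cell is a rooted minor of infinitely many cells.
Such a cell is $(d-4)$-available, and hence available.
We call the finitely many remaining cell vertices \emph{exceptional}.

\medskip
\textbf{Step 3: the choice of $F$ and $\cQ$.}
Let $I'$ be the subgraph of~$I$ induced by $\phi(T\cap J_0)$ and the neighbours of the cell vertices in this set.
As $T$ is one-ended, deleting any finite set from~$I'$ leaves a component containing almost all its vertices.
Every path in~$J$ from $T$ to~$L_4$ meets each of the four columns $L_1,\ldots,L_4$, and similarly for~$R_4$.
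On the other hand, cells are connected, and a cell meets at most three disjoint rays of~$J_0$.
So only finitely many cells meet both $T$ and $L_4\cup R_4$.
Hence $I'$ has only finitely many vertices in $\phi(L_4\cup R_4)$.

Choose a finite connected set $D_0\subseteq V(I)$ that contains these vertices, the exceptional cell vertices, the set $\phi(Y\cap V(J_0))$, the first vertex of~$L_4^*$, and a vertex of each component of~$I'$.
Adding all adjacent cell vertices, we may assume that all neighbours of~$D_0$ are nodes.
The subgraph $I''$ of~$I$ induced by $V(I')\cup D_0$ is connected.
Apply Lemmas~\ref{lem:menger} and~\ref{lem:nodes} in $I''-D_0$ to the neighbours of~$D_0$.
We obtain a set $Z$ of nodes such that $D_0$ lies in a finite component $D$ of $I''-Z$, and $|Z|$ disjoint rays from the neighbours of~$D_0$, each meeting $Z$ exactly once.
So every $z\in Z$ is joined to~$D$ by an edge~$e_z$, and there are disjoint rays $Q_z^*$ in $I''-D$ starting at the vertices $z\in Z$.

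Let $F\subseteq J_0$ consist of the nodes of $I''-D$, the edges between them, and the cells of the cell vertices of $I''-D$.
As these cell vertices are not in~$Z$, all their neighbours lie in $I''-D$.
By the choice of~$D_0$, the graph $F$ avoids $Y$, $L_4$ and~$R_4$.
It contains almost all vertices of~$T$.
Let $xy$ be an edge of~$T$ with $x\in V(F)\setminus Z$.
Then $y\in V(J_0)$, since $x\notin Y$.
The vertex $\phi(y)$ of~$I'$ is equal or adjacent to $\phi(x)\notin V(D)\cup Z$, so it does not lie in~$D$.
Thus $xy$ is an edge of~$F$, and \ref{reb:cover} holds.

Let $Q_z\subseteq F$ be disjoint lifts of the rays~$Q_z^*$, and consider the ray graph in~$J_0$ of $L_4$, $R_4$ and the~$Q_z$.
The $Q_z$ and a tail of~$S$ are all equivalent in~$F$.
So the $Q_z$ induce a connected subgraph of the ray graph.
Since $L_4$ is equivalent to~$S$ in $J_0-R_4$, it is adjacent to some~$Q_z$, and likewise so is~$R_4$.
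By~\ref{D1}, the $Q_z^*$ therefore form an interval of the cyclic order, and reading this order from $L_4^*$ through the interval to~$R_4^*$ gives a band $(L_4,Q_{z_1},\ldots,Q_{z_k},R_4)$.
This defines the order of the roots and the tuple~$\cQ$, and it proves~\ref{reb:band}.
By~\ref{D2} and the choice of the drawing, $L_4^*,Q_{z_1}^*,\ldots,Q_{z_k}^*,R_4^*$ are in clockwise order.

\medskip
\textbf{Step 4: $F$ is constructible.}
Let $U_0$ be a spanning tree of~$D$, and let $\Gamma$ be the union of $I''-D$, the tree~$U_0$ and the edges~$e_z$.
This is a connected plane graph.
Let $P$ be the tail of~$L_4^*$ from its last vertex in~$D_0$.
It meets $\Gamma$ only in that vertex.
By~\ref{D3}, the edges $e_{z_1},\ldots,e_{z_k}$ leave $U_0$ clockwise in this order, starting after~$P$.

To each vertex $v$ of $I''-D$ we assign a \emph{tile}, which has one root for each edge of~$\Gamma$ at~$v$.
If $v$ is a cell vertex, its tile is its cell.
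If $v$ is a node, its tile is a path all of whose vertices are roots, in any order.
Our operations allow us to insert a tile of~$v$ with its roots in any prescribed clockwise order around~$v$.
For a node, we insert single vertices and join them by~\ref{O2}.
For a cell vertex, one clockwise order is available by Step~2, and we can rotate an insertable order $(x_1,\ldots,x_j)$ as follows.
Insert two vertices $p,p'$ and join them.
Insert the tile between them, join $x_j$ to~$p'$, and deactivate $x_j$ and~$p'$.
Now $p$ takes over the role of~$x_j$, and we regard the path $pp'x_j$ as contracted.

We grow a finite subtree $U$ of~$\Gamma$ from~$U_0$ and \emph{process} the edges of~$\Gamma$ outside~$U_0$.
The \emph{list} consists of the half-edges at~$U$ of the unprocessed edges, in clockwise order around~$U$ starting after~$P$.
We maintain that the active vertices correspond, in order, to the entries of the list.
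Initially the $i$-th root corresponds to~$e_{z_i}$.
There are two kinds of steps, and both preserve this correspondence.
\begin{enumerate}[label={\rm(\alph*)}]
\item Let an entry $e$ of the list lead to a vertex $v\notin U$.
Directly after the active vertex of~$e$, insert a tile of~$v$ with its roots in clockwise order, beginning with the root for~$e$.
Join the two active vertices for~$e$ and deactivate them.
Add $e$ and $v$ to~$U$, and call $e$ processed.
\item If the two halves of an edge are consecutive in the list, join their active vertices, deactivate them, and call the edge processed.
\end{enumerate}
As $\Gamma$ is connected, any given vertex can be added to~$U$ by finitely many steps~(a).
Let $f$ be an unprocessed edge with both ends in~$U$.
The cycle in $U+f$ bounds a disc, which contains only finitely many vertices and edges.
Since $P$ runs outside this disc, the entries between the two halves of~$f$ are those inside the disc.
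Add all vertices of~$\Gamma$ in the disc to~$U$.
Among the unprocessed edges in the closed disc, one whose own disc is minimal can now be processed by~(b).
Repeating this, we process $f$ after finitely many steps.

Hence there is a construction in which every vertex is added and every edge is processed.
In its result, contract for each node of $I''-D$ its tile, together with its copies in the adjacent cells and, if the node is~$z_i$, with the $i$-th initial root.
This yields $F$ with its roots.
\end{proof}

\section{On the ubiquity for tame subgraphs}\label{sec:tame}

Let $\epsilon$ be an end of a graph~$G$, and let $K\subseteq G$ be connected and locally finite.
We write $\Omega_\epsilon(K)$ for the set of ends of~$K$ whose rays lie in~$\epsilon$.
For each finite~$X$, the ends of~$K$ whose rays have tails in $C(X)$ form a closed and open set, and $\Omega_\epsilon(K)$ is the intersection of these sets.
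So it is compact.
We call $K$ \emph{tame at~$\epsilon$} if $\Omega_\epsilon(K)$ is non-empty and open in the end space of~$K$.
By compactness, there is then a finite $X$ such that all rays of~$K$ in $C(X)$ lie in~$\epsilon$.

\begin{theorem}\label{thm:tame}
Let $\epsilon$ be an end of a graph $G$, and let $\cK$ be a set of subgraphs that are tame at~$\epsilon$.
If $\cK$ has $n$ disjoint members for each $n\in\N$, then there are $K_1,K_2,\ldots\in\cK$ that have pairwise disjoint models in~$G$.
\end{theorem}

The hypothesis implies that $\epsilon$ is thick.
As the members of~$\cK$ are countable, the theorem holds if $G$ has a $K^{\aleph_0}$ minor.
So we assume for the rest of this section that it has none.
With $c$ and $d$ as before, put $b:=c+d$.
We first find a member that has many rays on either side of it.

\begin{lemma}\label{lem:shelter}
Let $2(b+c)+1$ disjoint members of~$\cK$ be given, and let $\cP$ be a tuple that avoids them.
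Then for one of these members, $K$ say, there is a finite set $\cS$ of disjoint rays in~$\epsilon$ that avoids~$K$, contains the rays of~$\cP$, and satisfies the following.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{sh:finite} The rays of~$K$ in~$\epsilon$ lie in only finitely many ends of $G-\bigcup\cS$.
\item\label{sh:band} Each ray of~$K$ in~$\epsilon$ is the middle ray of a band of length $2b+1$ whose other rays belong to~$\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion~\ref{sh:finite} holds for every finite set $\cS$ of disjoint rays in~$\epsilon$ that avoids~$K$.
Indeed, finitely many rays from distinct ends of $G-\bigcup\cS$ have disjoint tails, and these are pairwise non-adjacent in the ray graph that they form with~$\cS$.
By Lemma~\ref{lem:band}\,\ref{band:enum}, at most $|\cS|+2c+1$ of them lie in~$\epsilon$.
So a finite set separates these ends from each other, and they partition $\Omega_\epsilon(K)$ into open sets.

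Say that $\cS$ \emph{shelters} a ray $Q$ if $Q$ is the middle ray of a band as in~\ref{sh:band}.
By Lemma~\ref{lem:band}\,\ref{band:avoid}, the band remains a band when $Q$ is replaced by another ray in the same end of $G-\bigcup\cS$.
Hence the ends of~$K$ whose rays are sheltered by~$\cS$ form an open set.

For each given member $K$ and each end in $\Omega_\epsilon(K)$, fix a ray in that end.
Any finitely many of the fixed rays have disjoint tails, and we pass to such tails without mention.
Suppose that each member has a fixed ray that is not sheltered by any finite set of fixed rays from the other members.
Enumerate these $2(b+c)+1$ rays as in Lemma~\ref{lem:band}\,\ref{band:enum}.
Then the middle one is sheltered by the others, a contradiction.

So for some member~$K$, each end in $\Omega_\epsilon(K)$ is sheltered by a finite set of fixed rays from the other members.
By compactness, finitely many of these sets suffice for all ends.
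Their union, together with the rays of~$\cP$, is the desired set~$\cS$.
\end{proof}

We call a vertex set or subgraph \emph{bounded} if it avoids $C(X)$ for some finite~$X$.
Finite sets are bounded, and so are finite unions of bounded sets.
The next lemma starts a new member without disturbing the order of the rays that are already in use.

\begin{lemma}\label{lem:insert}
Let $\cO$ be a possibly empty standard tuple and let $X$ be finite.
Then there are $K\in\cK$, a bounded graph $K^\circ\subseteq C(X)$, two disjoint constructible rooted graphs $F,F'\subseteq G$, and a standard tuple $(\cQ,\cO',\cQ')$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{ins:cover} $K\subseteq K^\circ\cup F\cup F'$, and $F$ and $F'$ meet $K^\circ$ exactly in their roots;
\item\label{ins:old} $\cO'\equiv_X\cO$, and $\cO'$ avoids $K^\circ$;
\item\label{ins:new} $\cQ$ and $\cQ'$ lie in $F$ and~$F'$, respectively, and start at their roots in the given order.
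\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the length of~$\cO$, and put $h:=m+2d+2$ and $M:=ch^2+2b$.

\medskip
\textbf{Step 1: the choice of $K$.}
Let $\cP_0$ be a standard tuple of length~$M$.
For each of its subsequences of length~$m$, choose a tuple that merges into it and is $\equiv_X$-equivalent to~$\cO$.
Let $X_1\supseteq X$ be stable for~$\cP_0$ and so large that it contains, for each ray of each chosen tuple, an initial segment reaching its common tail with a ray of~$\cP_0$.
Exchanging the tails after~$X_1$ shows the following.
\begin{equation}\tag{$*$}\label{box}
\parbox{0.85\textwidth}{For every $\cP\equiv_{X_1}\cP_0$ and every subsequence $\cM$ of~$\cP$ of length~$m$, some $\cO'\equiv_X\cO$ merges into~$\cM$ and has all its vertices outside~$X_1$ on~$\cM$.}
\end{equation}
Take $M^2+2(b+c)+1$ disjoint members of~$\cK$ that avoid~$X_1$.
They lie in $C(X_1)$.
By Lemma~\ref{lem:avoid}, some $\cP\equiv_{X_1}\cP_0$ avoids $2(b+c)+1$ of them.
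It is standard, as $X_1$ is stable.
Let $K$ and $\cS$ be given by Lemma~\ref{lem:shelter}.
From each of the ends in Lemma~\ref{lem:shelter}\,\ref{sh:finite} choose a ray of~$K$, so that the chosen rays are disjoint.
We call them the \emph{$K$-rays}.
Enumerate the $K$-rays and the rays of~$\cS$ together as in Lemma~\ref{lem:band}\,\ref{band:enum}.

\medskip
\textbf{Step 2: the position of $K$.}
We claim that every such enumeration has an interval that contains $h^2$ rays of~$\cP$, but no $K$-ray and none of the first $b$ or last $b$ rays.
Delete the first $b$ and the last $b$ rays.
What remains is a band with at least $ch^2$ rays of~$\cP$.
We may assume that it contains $K$-rays, and these cut it into intervals.
In each interval that contains rays of~$\cP$, mark one that is closest to a $K$-ray bounding the interval.
Each marked ray is joined to~$K$ by a path in $G-X_1$ that avoids the other rays of~$\cP$.
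Since $K$ is connected and avoids $X_1$ and~$\cP$, any two marked rays are joined by such a path as well.
By Lemma~\ref{lem:jump}\,\ref{jump:path}, there are at most $c$ marked rays.
This proves the claim.

Next we arrange that no $K$-ray is among the first $b$ or the last $b$ rays.
If $\epsilon$ is cyclic and the ray graph is a cycle, we rotate the enumeration so that it is cut in the middle of the interval just found, which has at least $h^2\geq2b$ rays.
Otherwise every inner ray separates the earlier from the later rays, and we show that nothing needs to be done.
Suppose that a $K$-ray $Q$ is among the first $b$ rays, say.
Consider the band from Lemma~\ref{lem:shelter}\,\ref{sh:band} with middle ray~$Q$.
Among its rays that come after position~$b$ in the enumeration, let $R$ be the earliest.
As $2b+1>b+c$, this ray exists and is an inner ray of the enumeration.
It separates the earlier from the later rays also in the ray graph of the band.
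Hence $Q$ and the $b$ rays on the side of the band not containing~$R$ are all among the first $b$ rays, which is absurd.

Apply the claim to the resulting enumeration.
By the Erd\H os--Szekeres theorem, the interval contains $h$ rays of~$\cP$ that occur in the same order as in~$\cP$ or in the opposite order.
In the second case, Lemma~\ref{lem:jump}\,\ref{jump:rev} allows us to reverse the enumeration.
So we may assume the first.
Now keep only these $h$ rays, the $K$-rays, and the first $d$ and the last $d$ inner rays.
They form a standard band
\[
\cB=(\cL,\cA,\cR,\cM,\cL',\cA',\cR').
\]
Here $\cM$ consists of the middle $m$ of the $h$ rays, each of $\cL,\cR,\cL',\cR'$ has length~$d$, and $\cA$ and $\cA'$ are non-empty and together contain all $K$-rays.
Let $\cO'$ be given by~\eqref{box} for~$\cM$.
It avoids~$K$.

\medskip
\textbf{Step 3: a strip.}
Choose a finite $X_2\supseteq X_1$ that separates the ends of the $K$-rays in $G-\bigcup\cS$ from each other, such that all rays of~$K$ in $C(X_2)$ lie in~$\epsilon$ and $K-X_2$ has no finite component.
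Shorten the rays of~$\cB$ so that they lie in $C(X_2)$.
For a $K$-ray~$Q$, let $G_Q$ be the component of $G-\bigcup\cS-X_2$ containing it, and put $K_Q:=K\cap G_Q$.
Then $K\cap C(X_2)$ is the disjoint union of the graphs~$K_Q$, and all rays of~$K_Q$ are equivalent in~$G_Q$.

We extend $K_Q$ to a one-ended graph by adding disjoint paths, similarly to \cite[Lemma~4.3]{HH}.
Enumerate all pairs of infinite components of graphs $K_Q-Y$ with $Y$ finite, listing each pair infinitely often.
For each entry in turn, add a path in~$G_Q$ between the two components that is disjoint from the paths added before.
The resulting graph $T_Q\subseteq G_Q$ is connected, locally finite and one-ended.

Replace each $K$-ray $Q$ in~$\cB$ by~$T_Q$.
By Lemma~\ref{lem:band}\,\ref{band:avoid}, almost all paths witnessing the adjacency of two consecutive rays of~$\cB$ avoid the graphs $T_Q$ of the other rays.
So we can recursively choose rungs that make this sequence the sequence of columns of a strip in $C(X_2)$.
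The strip meets $K$ exactly in the vertices of the graphs~$K_Q$.

\medskip
\textbf{Step 4: the choice of $F$ and $F'$.}
Let $Y$ be the finite set consisting of the neighbours in~$K$ of $X_2\cap V(K)$ and the vertices of~$\cO'$ outside the columns of~$\cM$.
Let $T$ be the union of the columns of~$\cA$ and the rungs between them.
Apply Proposition~\ref{prop:rebuild} to~$Y$ and the strip with columns $\cL,T,\cR$.
This gives $F$, with roots~$Z$, and~$\cQ$.
In the same way, $\cL',\cA',\cR'$ give $F'$, $Z'$ and~$\cQ'$.
The graphs $F$ and $F'$ are disjoint from each other and from~$\cO'$.

Let $K^\circ$ arise from~$K$ by deleting the vertices of $F-Z$ and of $F'-Z'$ and adding, as isolated vertices, those roots that do not lie in~$K$.
By Proposition~\ref{prop:rebuild}\,\ref{reb:cover} and the choice of~$Y$, every edge of~$K$ at a deleted vertex lies in $F\cup F'$.
So \ref{ins:cover}--\ref{ins:new} hold.
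The graph $K^\circ$ lies in $C(X_1)\subseteq C(X)$.
It is bounded, since only finitely many of its vertices lie in $C(X_2)$.

It remains to show that $(\cQ,\cO',\cQ')$ is standard.
In~$\cB$, replace $\cA$ and the three rays on either side of it by~$\cQ$, and do the same for $\cA'$ and~$\cQ'$.
The result is a band, as witnessed by Proposition~\ref{prop:rebuild}\,\ref{reb:band} and the remaining rungs.
Its inner rays include $\cQ$, $\cM$ and~$\cQ'$, as well as the $d-3\geq c$ remaining rays of~$\cR$, which form a standard tuple.
By Lemma~\ref{lem:band}\,\ref{band:standard}, the tuple $(\cQ,\cM,\cQ')$ is standard.
Hence so is $(\cQ,\cO',\cQ')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
We carry out infinitely many constructions simultaneously inside~$G$.
At any time we have started finitely many of them and performed finitely many of their operations.
We maintain a bounded set~$U$ containing disjoint models of the graphs built so far.
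We also maintain a standard tuple $\cO$ with one ray for each active vertex, which starts in the branch set of that vertex and has no other vertex in~$U$.
The constructions are linearly ordered, and $\cO$ lists their sequences of active vertices one after the other.
Initially $U$ and $\cO$ are empty.

Before each step, choose a finite $X$ such that $U$ avoids $C(X)$.
We may then replace $\cO$ by any standard $\cO'\equiv_X\cO$, since the new parts of the rays lie in $C(X)$.
Let $m$ be the length of~$\cO$.
Each operation can be performed as follows.

For~\ref{O1}, remove the corresponding ray from~$\cO$.

For~\ref{O2}, let $\cO$ merge into a standard band.
Then $C(X)$ contains a path between the two relevant rays that avoids the other rays of~$\cO$.
Add the initial segments of the two rays up to this path to their branch sets, add the interior of the path to one of them, and shorten the two rays accordingly.

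For~\ref{O3}, suppose that an available graph $A$ is to be inserted after the first $p$ rays of~$\cO$.
Let $\cL$ and $\cR$ witness that $A$ is $(m+1)$-available.
Let $\cO$ merge into the standard tuple formed by the last $p$ rays of~$\cL$ and the first $m-p$ rays of~$\cR$.
Add to~$X$ the finitely many vertices of~$\cO$ outside $\cL$ and~$\cR$.
Availability now gives a model of~$A$ and a tuple~$\cQ$ in $C(X)$, both disjoint from $U$ and~$\cO$.
Add the model to~$U$ and insert $\cQ$ after the first $p$ rays.
The new tuple merges into a subsequence of $(\cL,\cQ,\cR)$, so it is standard.

In round~$n$ we first apply Lemma~\ref{lem:insert} to $\cO$ and~$X$, obtaining $K_n$, $K_n^\circ$, $F_n$, $F_n'$ and a tuple $(\cQ,\cO',\cQ')$.
We add $K_n^\circ$ to~$U$ and replace $\cO$ by this tuple.
We start a construction for~$F_n$ as the first in our order, and one for~$F_n'$ as the last.
Their initial branch sets are the single roots of $F_n$ and~$F_n'$.
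Then we perform the next operation, if there is one, of each of the $2n$ constructions started so far.

In the limit we obtain disjoint models of the results of all constructions, and hence of all $F_n$ and~$F_n'$.
The branch set of each root contains that root, and apart from this the models avoid all the pairwise disjoint graphs~$K_i^\circ$.
So the graphs $K_n^\circ\cup F_n\cup F_n'$ have pairwise disjoint models in~$G$, and therefore so do their subgraphs~$K_n$.
\end{proof}

\section{On the Ubiquity Conjecture}\label{sec:conj}

To apply Theorem~\ref{thm:tame}, we need a suitable end of the host graph.

\begin{lemma}\label{lem:concentrate}
Let $\cK$ be a set of connected, locally finite subgraphs of~$G$ that has $n$ disjoint members for each $n\in\N$, but not infinitely many disjoint members.
Then $G$ has an end $\epsilon$ such that, for each $n\in\N$, there are $n$ disjoint members each containing a ray in~$\epsilon$.
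\end{lemma}

\begin{proof}
Call a subgraph of~$G$ \emph{rich} if it contains $n$ disjoint members for each~$n$.
If every rich subgraph had a member whose deletion leaves it rich, we would recursively find infinitely many disjoint members.
So there is a rich subgraph $G'$ in which every member meets every rich subgraph of~$G'$.

For finite $X\subseteq V(G')$, the graph $G'-X$ is rich, and only finitely many of its components contain members.
So it has a rich component~$C_X$, which is unique by the choice of~$G'$.
Every member $K\subseteq G'$ meets every~$C_X$.
As $C_{X'}\subseteq C_X$ for $X\subseteq X'$, it does so in infinitely many vertices.
Hence the ends of~$K$ whose rays have tails in~$C_X$ form a non-empty closed set.
By compactness, $K$ contains a ray with a tail in every~$C_X$.
All such rays are equivalent in~$G'$, and hence in~$G$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:isolated} and~\ref{thm:host}]
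Let $H$ be connected and locally finite, and let $G$ contain $n$ disjoint models of~$H$ for each $n\in\N$.
Let $\cK$ be the set of subgraphs of~$G$ that consist of a model of~$H$ whose branch sets are finite trees, together with one edge for each edge of~$H$.
Every model of~$H$ contains such a subgraph, and these subgraphs are connected and locally finite.
We may assume that $G$ has no $K^{\aleph_0}$ minor and that $\cK$ does not have infinitely many disjoint members.
Let $\epsilon$ be the end given by Lemma~\ref{lem:concentrate}.
It is thick.
Discard all members without a ray in~$\epsilon$.
By Theorem~\ref{thm:tame}, it suffices to find arbitrarily many disjoint members that are tame at~$\epsilon$.

If $\epsilon$ is isolated in the end space of~$G$, then for some finite~$X$ all rays in $C(X,\epsilon)$ lie in~$\epsilon$.
So every member is tame, which proves Theorem~\ref{thm:host}.

Now let all linear ends of~$H$ be isolated.
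For $K\in\cK$, contracting the branch sets induces a homeomorphism between the end spaces of $K$ and~$H$.
Disjoint rays of~$H$ lift to disjoint rays of~$K$ with the same ray graph, see \cite[Section~3]{UbiII}.
So all linear ends of~$K$ are isolated, too.

Let $c$ be as in Section~\ref{sec:order}, and suppose that $2c+1$ disjoint members $K$ each have a non-linear end in $\Omega_\epsilon(K)$.
In each of these ends choose finitely many disjoint rays whose ray graph in~$K$ is not a path.
Enumerate all chosen rays as in Lemma~\ref{lem:band}\,\ref{band:enum}.
For one of the members, all its chosen rays are inner.
Their ray graph in that member is then a connected subgraph of a path, a contradiction.

Hence, among any disjoint members, all but at most $2c$ have only linear ends in $\Omega_\epsilon(K)$.
For these, $\Omega_\epsilon(K)$ consists of isolated ends and is thus open, so they are tame.
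This proves Theorem~\ref{thm:isolated}.
Theorem~\ref{thm:main} follows, since in a graph with finitely many ends every end is isolated.
\end{proof}

A graph of maximum degree at most~$3$ is a minor of~$G$ if and only if it is a topological minor of~$G$.
This gives the following consequence.

\begin{corollary}
Every connected graph of maximum degree at most~$3$ with finitely many ends is ubiquitous with respect to the topological minor relation.\qed
\end{corollary}

We have not proved Conjecture~\ref{conj} in full.
By our results, any counterexample must have a linear end that is not isolated, and its host must have a thick end that is not isolated.
Tameness allowed us to work in a one-ended strip, where all cells are finite and Theorem~\ref{thm:wqo} applies.
Without it, the pieces to be rebuilt may contain ends of their own.
The following is therefore the natural next case.

\begin{problem}
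Is every connected, locally finite graph with countably many ends ubiquitous?
\end{problem}

\end{document}
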